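\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\begin{document}

\title[Logarithmic singularities: a short proof]
{A short proof of the Tahara--Yamane theorem \\
on logarithmic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of H.~Tahara and
H.~Yamane, which provides solutions with leading term $a(x)t^l\log t$
to a class of nonlinear partial differential equations.
No hypothesis is added.
The remainder is obtained from one contraction in a Banach algebra.
The algebra is defined by the powers of the majorant
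$e^{\eta s}/(\rho-x_1-\dots-x_n)$, where the variable $s$ stands for
the logarithm.
\end{abstract}

\maketitle

\part*{Introduction}

This paper is concerned with solutions of holomorphic nonlinear
equations that have a logarithmic singularity on a noncharacteristic
hypersurface. A classical example is furnished by
\[
  u_{tt}-u_{xx}=u_t^2-u_x^2 .
\]
The substitution $u=-\log\phi$ turns it into $\phi_{tt}=\phi_{xx}$, and
the Cauchy data $\phi=0$, $\phi_t=e^{-b(x)}$ on $t=0$ give solutions
$u=-\log t+b(x)+O(t^2)$ with an arbitrary function $b(x)$.

In the absence of such a substitution one uses Fuchsian reduction,
that is, one subtracts the expected leading part and solves a singular
equation for what is left. Kichenassamy and Littman \cite{KL} treated
the wave equation with exponential nonlinearity in this way.
Solutions led by a power of $t$ were constructed for general classes of
equations by Kichenassamy and Srinivasan \cite{KS} and by Kobayashi
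\cite{Ko}. For an equation of order $m$, Kobayashi's construction
leaves out the exponents $l=0,1,\dots,m-2$. Yamane \cite{Y} studied
wave equations with $l=0$. Tahara and Yamane \cite{TY} then dealt with
all these exponents: under the conditions (A0)--(A3) recalled in
\S\ref{sec:main}, the equation
$\partial_t^m u=f(t,x,(\partial_t^j\partial_x^\alpha u))$
has solutions
\[
  u=t^l\{a(x)\log t+b(x)+o(1)\}\qquad(t\to0).
\]

The proof in \cite{TY} is the only one known to us in this generality.
It begins with estimates showing that the remainder satisfies a
Fuchsian equation with singular coefficients. A formal solution is then
built by a recursion. Each step requires a uniform estimate for an
ordinary differential equation in sectors, for which the reader is
referred to the method of Tahara and Yamazawa \cite{TYz}.
Finally, convergence is proved by an induction that combines Nagumo's
lemma with an auxiliary majorant equation.

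We shall prove the same theorem by a single application of the
contraction principle. Two observations make this possible.
First, if $t=\tau^q$ with $q$ large, the equation for the remainder is
holomorphic in $\tau$ and $\tau\log\tau$, and each $\partial_{x_i}$ in
it is accompanied by a factor $\tau$. This is seen by counting
exponents. Second, with $s$ in place of $\log\tau$, we majorize the
coefficient of $\tau^k$ by a multiple of $\varphi^k$, where
\[
  \varphi=\frac{e^{\eta s}}{\rho-x_1-\dots-x_n}.
\]
Products, derivatives and integrals are then controlled by one-line
identities for $\varphi^k$. In particular, a resonance costs one
integration in $s$, and this obeys the same bound as the inverse in the
nonresonant case. The recursion, the sectorial estimates, Nagumo's
lemma and the majorant equation are no longer needed. Apart from the
contraction principle we use only Taylor and Laurent expansions and
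Weierstrass's convergence theorem. We also obtain an explicit shape for
the domain of the solution, and a bound that is uniform in $\arg t$.

Several ingredients come from earlier work. The form of the solution,
the weight $\delta(\mu)$ and the use of (A3) to offset logarithms by
powers of $t$ are taken from \cite{TY}. The treatment of $t\log t$ as
an additional variable goes back to \cite{KL} and \cite{KS}.
Fixed point arguments in Banach algebras defined by majorants are due
to Wagschal \cite{W}, and Pong\'erard \cite{P} applied this method to
holomorphic solutions of nonlinear Fuchsian equations.
For ordinary differential equations, Gontsov and Goryuchkina
\cite{GG1}, \cite{GG2} use norms on polynomials in the logarithm for
which $k+\partial_s$ is a small perturbation of $k$.
Here the resonances may vary with $x$, and polynomials in the logarithm
are not adequate (see Example~\ref{ex:resonance}).
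This is the reason for the factor $e^{\eta s}$.

The paper has two parts. In Part~\ref{part:log} we state the theorem
and reduce it to an existence theorem for a Fuchsian equation.
That existence theorem is proved in Part~\ref{part:fuchs}.

\part{Solutions with a logarithmic leading term}
\label{part:log}

\section{Main result}
\label{sec:main}

We write $\mathbb{N}=\{0,1,2,\dots\}$ and
$D_r=\{x\in\mathbb{C}^n;\ \max_i|x_i|<r\}$.
Let $I_m$ be the set of $(j,\alpha)\in\mathbb{N}\times\mathbb{N}^n$
with $j+|\alpha|\le m$ and $j<m$, and let $N$ be the number of its
elements. The equation to be solved is
\begin{equation}
\label{eq:main}
  \partial_t^m u
  =f\bigl(t,x,(\partial_t^j\partial_x^\alpha u)_{(j,\alpha)\in I_m}\bigr),
\end{equation}
where $f(t,x,U)$ is holomorphic on
$\{|t|<r_0\}\times D_{R_0}\times\mathbb{C}^N$.
We arrange its Taylor series as
\begin{equation}
\label{eq:f}
  f(t,x,U)=\sum_{\mu\in\mathcal{M}}\sum_{k\ge0}
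  f_{\mu,k}(x)\,t^{k_\mu+k}\,U^\mu,
  \qquad f_{\mu,0}\not\equiv0,
\end{equation}
with $k_\mu\in\mathbb{N}$ and a set $\mathcal{M}\subset\mathbb{N}^N$ of
multi-indices $\mu=(\mu_{j,\alpha})_{(j,\alpha)\in I_m}$.
Put $|\mu|=\sum\mu_{j,\alpha}$ and $\gamma(\mu)=\sum j\mu_{j,\alpha}$.
The hypotheses of \cite{TY} are these.

\begin{itemize}
\item[(A0)] The number
\(\displaystyle
  l=\sup_{\mu\in\mathcal{M},\,|\mu|\ge2}
  \frac{\gamma(\mu)-m-k_\mu}{|\mu|-1}
\)
is one of $0,1,\dots,m-2$.
\item[(A1)] The set $\mathcal{M}_0$ of those $\mu\in\mathcal{M}$,
$|\mu|\ge2$, that attain this supremum is not empty.
\item[(A2)] For $\mu\in\mathcal{M}_0$, the monomial $U^\mu$ involves
only the variables $U_{j,0}$ with $j\ge l+1$.
\item[(A3)] There is $C>0$ such that $\delta(\mu)\ge C|\mu|_l$ for all
$\mu\in\mathcal{M}\setminus\mathcal{M}_0$.
\end{itemize}
Here, for any $\mu\in\mathcal{M}$, we have set
\[
  \delta(\mu)=m-l+k_\mu-\gamma(\mu)+l|\mu|,
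  \qquad
  |\mu|_l=\sum_{(j,\alpha)\in I_m,\ j\le l}\mu_{j,\alpha}.
\]

Let $\mathcal{R}$ be the universal covering of
$\mathbb{C}\setminus\{0\}$. For a positive continuous function
$\varepsilon(y)$ on $\mathbb{R}$, put
$S(\varepsilon(y))=\{t\in\mathcal{R};\ |t|<\varepsilon(\arg t)\}$.

\begin{definition}
A function $v(t,x)$ belongs to $\widetilde{\mathcal O}_+$ if it is
holomorphic on some $S(\varepsilon(y))\times D_r$ and there is $d>0$
with the following property: whenever $0<r'<r$ and $\theta>0$, one has
$\sup_{x\in D_{r'}}|v(t,x)|=O(|t|^d)$ as $t\to0$ with
$|\arg t|<\theta$.
\end{definition}

The next statement, apart from its last sentence, is Theorem~1.4 in the
arXiv version of \cite{TY}.

\begin{theorem}
\label{thm:main}
Suppose that {\rm(A0)--(A3)} hold, and for $j\ge l+1$ write
$\beta_{j,l}=(-1)^{j-l-1}\,l!\,(j-l-1)!$.
Let $a(x)$ and $b(x)$ be holomorphic near $x=0$, and suppose that
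\begin{equation}
\label{eq:a}
  \sum_{\mu\in\mathcal{M}_0}f_{\mu,0}(x)
  \Bigl(\prod_{j=l+1}^{m-1}\beta_{j,l}^{\mu_{j,0}}\Bigr)
  a(x)^{|\mu|-1}=\beta_{m,l}.
\end{equation}
Then \eqref{eq:main} has a solution
\[
  u(t,x)=t^l\{a(x)\log t+b(x)+v(t,x)\},
  \qquad v\in\widetilde{\mathcal O}_+ .
\]
More precisely, there are $c,r,d>0$ such that $t^{-d}v$ is holomorphic
and bounded on $S(ce^{-|y|})\times D_r$.
\end{theorem}

The series in \eqref{eq:a} converges by Lemma~\ref{lem:split} below.
The following example is not used in the proof, but it shows what kind
of resonance has to be allowed for.

\begin{example}
\label{ex:resonance}
The equation
\[
  u_{ttt}=(x-3)u_tu_{tt}+(x-1)u_t^3+u_t^2
\]
satisfies (A0)--(A3) with $l=0$, and $a=1$ solves \eqref{eq:a}.
For $z=t\partial_tv$ we find
\[
  (t\partial_t+1)(t\partial_t-1-x)z=t
\]
up to terms of degree at least two in $(t,z,t\partial_tz)$.
This linear equation has no solution $t\,p(\log t,x)$ in which $p$ is a
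polynomial in $\log t$ with coefficients holomorphic at $x=0$, as one
sees from the leading coefficient of $p$.
It does have the solution $t(e^{x\log t}-1)/(2x)$, where the
coefficient of $t$ is an entire function of $\log t$ of small
exponential type.
\end{example}

\section{Reduction to a Fuchsian equation}
\label{sec:reduction}

We first note that
\begin{equation}
\label{eq:delta}
  \delta(\mu)=0\quad(\mu\in\mathcal{M}_0),
  \qquad
  \delta(\mu)\ge1\quad(\mu\in\mathcal{M}\setminus\mathcal{M}_0).
\end{equation}
For $|\mu|\ge2$ this follows from (A0) and (A1), since $\delta(\mu)$ is
the integer $l(|\mu|-1)-(\gamma(\mu)-m-k_\mu)$.
For $|\mu|\le1$ it follows from $\gamma(\mu)-l|\mu|\le m-1-l$.

Put $W_{j,\alpha}=t^{j-l}\partial_t^j\partial_x^\alpha u$ and
$W=(W_{j,\alpha})_{(j,\alpha)\in I_m}$. Then \eqref{eq:main} reads
\begin{equation}
\label{eq:G}
  W_{m,0}=G(t,x,W),
  \qquad
  G(t,x,W)=t^{m-l}f\bigl(t,x,(t^{l-j}W_{j,\alpha})\bigr).
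\end{equation}
We split $W=(W',W'')$, where $W'$ consists of the components with
$j\le l$. We fix an integer $q\ge m+1+1/C$ and set $\tau=t^{1/q}$ on
$\mathcal{R}$, so that $\log t=q\log\tau$.

\begin{lemma}
\label{lem:split}
The series $G_0(x,W)=\sum_{\mu\in\mathcal{M}_0}f_{\mu,0}(x)W^\mu$
defines a holomorphic function on $D_{R_0}\times\mathbb{C}^N$, and
\[
  G(\tau^q,x,W)=G_0(x,W)+\tau^{m+1}H(\tau,x,\tau W',W'')
\]
for some function $H$ holomorphic on
$\{|\tau|<r_0^{1/q}\}\times D_{R_0}\times\mathbb{C}^N$.
\end{lemma}

\begin{proof}
For $0<|\tau|<r_0^{1/q}$, $x\in D_{R_0}$ and
$V=(V',V'')\in\mathbb{C}^N$, the expansion \eqref{eq:f} gives
\[
  G(\tau^q,x,\tau^{-1}V',V'')
  =\sum_{\mu\in\mathcal{M}}\sum_{k\ge0}
  f_{\mu,k}(x)\,\tau^{q(\delta(\mu)+k)-|\mu|_l}\,V^\mu ,
\]
with absolute and locally uniform convergence. Hence the Laurent
expansion of the left hand side in $\tau$ is found by collecting equal
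powers. Let $h=\delta(\mu)+k$. By \eqref{eq:delta}, we have $h=0$
exactly when $\mu\in\mathcal{M}_0$ and $k=0$, and then the exponent of
$\tau$ is $0$ by (A2). Otherwise $h\ge1$, and $|\mu|_l\le h/C$ by (A2)
or (A3), so the exponent is at least $(q-1/C)h\ge m+1$.
Thus the Laurent expansion has the form
$G_0(x,V)+\tau^{m+1}H(\tau,x,V)$ with $G_0$ and $H$ holomorphic.
It remains to put $V=(\tau W',W'')$, noting that $G_0$ does not depend
on $V'$.
\end{proof}

We look for a solution of the form
\begin{equation}
\label{eq:ansatz}
  u=t^l\{a(x)\log t+b(x)+\tau^m w(\tau,x)\}.
\end{equation}
Let $P_j(\lambda)=\prod_{i=0}^{j-1}(\lambda+l-i)$, so that
$t^{j-l}\partial_t^j(t^l\phi)=P_j(t\partial_t)\phi$ for any $\phi$.
Set
\[
  Q_j(\lambda)=P_j\Bigl(\frac{\lambda+m}{q}\Bigr),
  \qquad
  Z_{j,\alpha}=\tau^{|\alpha|}\partial_x^\alpha
               Q_j(\tau\partial_\tau)w,
  \qquad
  Z=(Z_{j,\alpha})_{(j,\alpha)\in I_m}.
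\]
Since $t\partial_t=q^{-1}\tau\partial_\tau$ and
$P_j(t\partial_t)\log t=P_j(0)\log t+P_j'(0)$, we have
\begin{equation}
\label{eq:W}
  W_{j,\alpha}
  =P_j(0)\,\partial_x^\alpha(qa\log\tau+b)
   +P_j'(0)\,\partial_x^\alpha a
   +\tau^{m-|\alpha|}Z_{j,\alpha}
  \qquad(j+|\alpha|\le m).
\end{equation}
Moreover $P_j(0)=0$ and $P_j'(0)=\beta_{j,l}$ for $j\ge l+1$.
Therefore the components of $\tau W'$ and $W''$ are polynomials in
$\tau$, $\sigma=\tau\log\tau$ and $Z$, with coefficients holomorphic
near $x=0$.

By (A2), the function $G_0$ involves only the components
$W_{j,0}=\beta_{j,l}a+\tau^mZ_{j,0}$ with $l<j<m$.
We expand it in powers of $\tau^m$. The constant term is
$\beta_{m,l}a$ by \eqref{eq:a}, and so
\[
  G_0(x,W)=\beta_{m,l}a+\tau^m\sum_{j=l+1}^{m-1}c_j(x)Z_{j,0}
           +\tau^{2m}G_2(\tau,x,Z),
\]
where $c_j$ and $G_2$ are holomorphic for $x$ near $0$ and all
$(\tau,Z)$. We insert this and Lemma~\ref{lem:split} in \eqref{eq:G},
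whose left hand side is $\beta_{m,l}a+\tau^mZ_{m,0}$.
After cancelling $\beta_{m,l}a$ and dividing by $\tau^m$, we get
\[
  Z_{m,0}=\sum_{j=l+1}^{m-1}c_j(x)Z_{j,0}+\tau K(\tau,\sigma,x,Z).
\]
Here $K=\tau^{m-1}G_2+H(\tau,x,\tau W',W'')$ is holomorphic for
$(\tau,\sigma,x)$ near the origin and all $Z\in\mathbb{C}^N$.
Finally we set
\begin{equation}
\label{eq:QF}
  Q=Q_m-\sum_{j=l+1}^{m-1}c_j(0)Q_j,
  \qquad
  F=\sum_{j=l+1}^{m-1}\{c_j(x)-c_j(0)\}Z_{j,0}+\tau K .
\end{equation}
We have shown:

\begin{proposition}
\label{prop:reduction}
The function \eqref{eq:ansatz} solves \eqref{eq:main} if $w$ solves
$Q(\tau\partial_\tau)w=F(\tau,\tau\log\tau,x,Z)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\deg Q_j=j$ and $\deg Q=m$, and it is clear from \eqref{eq:QF}
that $F$ satisfies the conditions (B1) and (B2) of
\S\ref{sec:existence}. Theorem~\ref{thm:existence} gives a bounded
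holomorphic solution $w$ for $|\tau|<ce^{-|\arg\tau|}$, $x\in D_r$,
where $c$ and $r$ may be taken as small as we like.
In terms of $t$ this domain is $S(c^qe^{-|y|})\times D_r$.
Hence $v=t^{m/q}w$ has the required properties, with $d=m/q$.
\end{proof}

\part{Fuchsian equations with logarithmic coefficients}
\label{part:fuchs}

This part does not rely on the results of Part~\ref{part:log}.

\section{An existence theorem}
\label{sec:existence}

Let $Q$ be a polynomial of degree $m$, and let $Q_j$ ($0\le j<m$) be
polynomials of degree at most $j$, all with constant coefficients.
The equation under study is
\begin{equation}
\label{eq:fuchs}
  Q(\tau\partial_\tau)w
  =F\Bigl(\tau,\ \tau\log\tau,\ x,\
    \bigl(\tau^{|\alpha|}\partial_x^\alpha
          Q_j(\tau\partial_\tau)w\bigr)_{(j,\alpha)\in I_m}\Bigr).
\end{equation}
We impose two conditions on $F$ and none on the roots of $Q$.
\begin{itemize}
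\item[(B1)] For some $R_1>0$, the function $F(\tau,\sigma,x,Z)$ is
holomorphic for $|\tau|<R_1$, $|\sigma|<R_1$, $x\in D_{R_1}$ and
$Z\in\mathbb{C}^N$.
\item[(B2)] $F(0,0,x,0)\equiv0$ and $F(0,0,0,Z)\equiv0$.
\end{itemize}

\begin{theorem}
\label{thm:existence}
Under {\rm(B1)} and {\rm(B2)}, there are $c,r>0$ such that
\eqref{eq:fuchs} has a bounded holomorphic solution on
$S(ce^{-|y|})\times D_r$.
\end{theorem}

\begin{remark}
The auxiliary existence theorem of \cite{TY} admits more general
singular coefficients. That generality is not needed for
Theorem~\ref{thm:main}, and we neither use nor reprove it.
\end{remark}

\section{A Banach algebra}
\label{sec:algebra}

We fix $0<\eta\le1/2$ so small that, for every root $\lambda$ of $Q$
and every integer $k\ge1$,
\begin{equation}
\label{eq:eta}
  \text{either}\quad k=\lambda
  \quad\text{or}\quad |k-\lambda|\ge2\eta k .
\end{equation}
This is possible because $|k-\lambda|/k\to1$ as $k\to\infty$.
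Let $0<\rho\le1$ be a parameter, to be chosen in \S\ref{sec:proof},
and put
\[
  \varphi(s,x)=\frac{e^{\eta s}}{\rho-x_1-\dots-x_n}.
\]
All Taylor coefficients of $\varphi$ at the origin are positive.
For power series in $(s,x)$, the notation $p\ll P$ means that the
modulus of each coefficient of $p$ is at most the corresponding
coefficient of $P$. This relation is preserved by products, by
differentiation and by the integration $Jp=\int_0^sp(s',x)\,ds'$.

\begin{definition}
For $k\ge1$, let $X_k$ be the space of power series $p(s,x)$ such that
$p\ll A\varphi^k$ for some $A\ge0$, and let $\|p\|_k$ be the least such
$A$. Let $X$ be the space of formal series in the independent variables
$\tau,s,x$ of the form
\[
  g=\sum_{k\ge1}\tau^kg_k(s,x),
  \qquad g_k\in X_k,
  \qquad \|g\|=\sum_{k\ge1}\|g_k\|_k<\infty .
\]
\end{definition}

Each $X_k$ is a weighted $\ell^\infty$ space and $X$ is their $\ell^1$
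sum, so all these spaces are complete.

\begin{lemma}
\label{lem:algebra}
{\rm(1)} If $g,h\in X$, then $gh\in X$ and $\|gh\|\le\|g\|\,\|h\|$.

{\rm(2)} We have $\|\tau\|\le\rho$, $\|\tau s\|\le\rho/\eta$ and
$\|x_ig\|\le\rho\|g\|$ for $g\in X$.

{\rm(3)} If $p\in X_k$, then
\[
  \|\partial_sp\|_k\le\eta k\|p\|_k,
  \qquad
  \|Jp\|_k\le\frac{\|p\|_k}{\eta k},
  \qquad
  \|\partial_{x_i}p\|_{k+1}\le k\|p\|_k .
\]
\end{lemma}

\begin{proof}
(1) follows from $\varphi^k\varphi^{k'}=\varphi^{k+k'}$.
The identity $\rho\varphi=e^{\eta s}+\sum_ix_i\varphi$ shows that each
of $1$, $\eta s$ and $x_i\varphi$ is $\ll\rho\varphi$, which gives (2).
Lastly, (3) follows from
\[
  \partial_s\varphi^k=\eta k\varphi^k,
  \qquad
  J\varphi^k=\frac{\varphi^k-\varphi^k|_{s=0}}{\eta k}
     \ll\frac{\varphi^k}{\eta k},
  \qquad
  \partial_{x_i}\varphi^k
     \ll e^{\eta s}\partial_{x_i}\varphi^k=k\varphi^{k+1}.
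  \qedhere
\]
\end{proof}

On formal series, the part of $\tau\partial_\tau$ is played by
$\Theta=\tau\partial_\tau+\partial_s$. It acts on the coefficient of
$\tau^k$ as $k+\partial_s$.

\begin{proposition}
\label{prop:inverse}
There are a linear map $T\colon X\to X$ and a constant $B>0$
independent of $\rho$ such that $Q(\Theta)Tg=g$ for all $g\in X$, and
such that the operators
\[
  T_{j,\alpha}=\tau^{|\alpha|}\partial_x^\alpha Q_j(\Theta)T,
  \qquad (j,\alpha)\in I_m,
\]
map $X$ into $X$ with norm at most $B$.
\end{proposition}

\begin{proof}
Let $\lambda$ be a root of $Q$. We claim that $k-\lambda+\partial_s$
has a right inverse on $X_k$ of norm at most $1/(\eta k)$.
If $k=\lambda$, we take $J$. If not, then by \eqref{eq:eta} and
Lemma~\ref{lem:algebra}(3) the Neumann series gives an inverse of norm
at most $1/(|k-\lambda|-\eta k)\le1/(\eta k)$.

Factoring $Q$ and composing these right inverses, we obtain a right
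inverse $L_k$ of $Q(k+\partial_s)$ on $X_k$ of norm $O(k^{-m})$.
Here and below the implied constants depend on neither $k$ nor $\rho$.
Set $Tg=\sum_k\tau^kL_kg_k$.
By Lemma~\ref{lem:algebra}(3), the operator $Q_j(k+\partial_s)$ has
norm $O(k^j)$ on $X_k$, and
$\partial_x^\alpha\colon X_k\to X_{k+|\alpha|}$ has norm at most
$k(k+1)\cdots(k+|\alpha|-1)=O(k^{|\alpha|})$.
Hence $T_{j,\alpha}$ maps $\tau^kX_k$ into
$\tau^{k+|\alpha|}X_{k+|\alpha|}$ with norm
$O(k^{j+|\alpha|-m})=O(1)$. Summation over $k$ completes the proof.
\end{proof}

It remains to pass from formal series to functions. Put
\[
  \Omega_\rho=S\bigl((\rho/2)^2e^{-|y|}\bigr)\times D_{\rho/(2n)} .
\]

\begin{lemma}
\label{lem:sum}
For $g\in X$, the series
$Eg(\tau,x)=\sum_{k\ge1}\tau^kg_k(\log\tau,x)$ defines a holomorphic
function on $\Omega_\rho$ with $|Eg|\le\|g\|$.
The linear map $E$ preserves products and commutes with multiplication
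by $x_i$. Moreover, $w=ETg$ satisfies
\begin{equation}
\label{eq:E}
  Q(\tau\partial_\tau)w=Eg,
  \qquad
  \tau^{|\alpha|}\partial_x^\alpha Q_j(\tau\partial_\tau)w
  =ET_{j,\alpha}g
  \quad\bigl((j,\alpha)\in I_m\bigr).
\end{equation}
\end{lemma}

\begin{proof}
On $\Omega_\rho$ we have $|\tau|<1$, so
$|\log\tau|\le-\log|\tau|+|\arg\tau|$. As $\eta\le1/2$, it follows that
\[
  |\tau|\,\varphi\bigl(|\log\tau|,|x_1|,\dots,|x_n|\bigr)
  \le\frac{2}{\rho}\bigl(|\tau|e^{|\arg\tau|}\bigr)^{1/2}<1 .
\]
Thus $g$, as a power series in $(\tau,s,x)$, converges absolutely at
$(\tau,\log\tau,x)$, and $|\tau^kg_k(\log\tau,x)|\le\|g_k\|_k$.
This gives the assertions on products, the bound, and the uniform
convergence of the sum over $k$. By Weierstrass's theorem the sum is
holomorphic and may be differentiated term by term.
Applying this to $Tg$ and using
$\tau\partial_\tau\{\tau^kp(\log\tau,x)\}
 =\tau^k\{(k+\partial_s)p\}(\log\tau,x)$,
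we obtain \eqref{eq:E}.
\end{proof}

\section{Proof of Theorem~\ref{thm:existence}}
\label{sec:proof}

Write the Taylor series of $F$ as
$\sum F_{\kappa,\nu}\,(\tau,\sigma,x)^\kappa Z^\nu$, where
$\kappa\in\mathbb{N}^{n+2}$ and $\nu\in\mathbb{N}^N$, and put
\[
  \Lambda(\rho)=\sum_{\kappa,\nu}|F_{\kappa,\nu}|\,
  (\rho/\eta)^{|\kappa|}(2B)^{|\nu|}.
\]
Recall that $\eta$ and $B$ do not depend on $\rho$.
By (B1), this power series in $\rho$ converges for $\rho<\eta R_1$.
It has no constant term, because $F(0,0,0,Z)\equiv0$.
We fix $0<\rho<\min\{1,\eta R_1\}$ with $\Lambda(\rho)\le1/2$.

For $g$ in the closed unit ball of $X$, define
\begin{equation}
\label{eq:map}
  \mathcal{F}(g)=\sum_{\kappa,\nu}F_{\kappa,\nu}\,
  (\tau,\tau s,x)^\kappa
  \prod_{(j,\alpha)\in I_m}(T_{j,\alpha}g)^{\nu_{j,\alpha}} .
\end{equation}
Since $F(0,0,x,0)\equiv0$, each monomial with $F_{\kappa,\nu}\ne0$
contains at least one of the factors $\tau$, $\tau s$, $T_{j,\alpha}g$.
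By Lemma~\ref{lem:algebra} and Proposition~\ref{prop:inverse}, it
therefore lies in $X$ and has norm at most
$(\rho/\eta)^{|\kappa|}B^{|\nu|}$.
Changing its $|\nu|$ factors $T_{j,\alpha}g$ one at a time, we see that
it is a Lipschitz function of $g$ on the ball, with constant
$|\nu|(\rho/\eta)^{|\kappa|}B^{|\nu|}$.
As $|\nu|\le2^{|\nu|}$, the series \eqref{eq:map} converges in $X$ and
\[
  \|\mathcal{F}(g)\|\le\tfrac12,
  \qquad
  \|\mathcal{F}(g)-\mathcal{F}(h)\|\le\tfrac12\|g-h\|
  \qquad(\|g\|,\|h\|\le1).
\]
By the contraction principle, there is $g$ in the ball with
$g=\mathcal{F}(g)$.

Set $w=ETg$. By Lemma~\ref{lem:sum}, this function is holomorphic and
bounded on $\Omega_\rho$, and $E$ may be applied to \eqref{eq:map} term
by term. On $\Omega_\rho$ the moduli of $\tau$, of
$\tau\log\tau=E(\tau s)$ and of the $x_i$ are at most $\rho/\eta<R_1$,
so the resulting Taylor series sums to $F$. That is,
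\[
  Eg=F\bigl(\tau,\tau\log\tau,x,
     (ET_{j,\alpha}g)_{(j,\alpha)\in I_m}\bigr)
  \quad\text{on }\Omega_\rho .
\]
In view of \eqref{eq:E}, this is the equation \eqref{eq:fuchs} for $w$.
Theorem~\ref{thm:existence} is proved, and with it
Theorem~\ref{thm:main}. \qed

\end{document}
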